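\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Sym}{{\mathfrak S}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Mix}{{\mathcal M}}
\newcommand{\Pl}{{\rm Pl}}
\newcommand{\ct}{{\rm ct}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\bt}{\bar\tau^n_k}
\numberwithin{equation}{section}

\begin{document}

\title{Block characters of finite and infinite symmetric groups: sharp approximation and limit shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that every extreme block character of $\Sym_n$ is close to an extreme block
character of $\Sym_\infty$, in the sense of total variation between the associated random Young
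diagrams with $n$ boxes. The largest such distance is asymptotic to $(\log n)^2/(4\sqrt\pi\,n)$.
When mixtures are allowed it is asymptotic to $6/(\sqrt{2\pi e}\,n)$. Both results are also proved
for the restrictions to large subgroups $\Sym_m\subset\Sym_n$. They make the classification of
Gnedin, Gorin and Kerov quantitative, extend their limit shape theorem to the whole range of the
parameter, and yield the Tracy--Widom law for permutations with a prescribed number of descents.
\end{abstract}

\section{Introduction}

Let $c(g)$ be the \emph{decrement} of a permutation $g\in\Sym_n$, that is, $n$ minus the number of
cycles of $g$. The decrement is unchanged by the embedding $\Sym_n\subset\Sym_{n+1}$, so it is also
defined on $\Sym_\infty=\bigcup\Sym_n$. A \emph{block character} of one of these groups is a
positive definite function of $c(g)$. It is \emph{normalized} if it equals $1$ at the identity.

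Gnedin, Gorin and Kerov \cite{GGK} proved that the normalized block characters of $\Sym_n$ form a
simplex with vertices $\bar\tau^n_1,\dots,\bar\tau^n_n$, the normalized Foulkes characters
\cite{Foulkes} (see \cite{DF, Miller} for their algebraic theory). Using the description of the
boundary of the Eulerian triangle by Gnedin and Olshanski \cite{GO}, they also showed that the
normalized block characters of $\Sym_\infty$ are the mixtures of
$$
 \sigma_z(g)=z^{c(g)},\qquad z\in\V=\{0,\pm1,\pm1/2,\pm1/3,\dots\}.
$$
This classification carries no rate of approximation of the finite simplices by the infinite one.

Decomposing a normalized character of $\Sym_n$ into irreducibles produces a random Young diagram.
For $\bt$ this is the Robinson--Schensted shape of a uniform permutation with $k-1$ descents. It is
shown in \cite{GGK} that the diagram has one of Biane's limit shapes \cite{Biane} when $k$ or $n-k$
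is asymptotic to $w\sqrt n$. The proof compares $\bt$ with $\sigma_{1/k}$, and it remains valid
for $k$ somewhat below $n/\log n$. For $k$ proportional to $n$, a range which contains almost all
permutations, these two characters stay a positive distance apart.

In this paper we find the right comparison for every $k$ and determine its accuracy. Let
$\|\chi-\psi\|_m$ be the total variation distance between the random diagrams defined by the
restrictions of $\chi$ and $\psi$ to $\Sym_m$. We prove that, as $m\to\infty$ with $n\ge m$ arbitrary,
\begin{equation}\label{intro1}
 \max_\chi\ \min_\psi\ \|\chi-\psi\|_m\sim\frac{6}{\sqrt{2\pi e}}\,\frac{m^2}{n^3},
\end{equation}
where $\chi$ and $\psi$ run over the normalized block characters of $\Sym_n$ and $\Sym_\infty$,
respectively (Theorem \ref{th_mix}). The order $m^2/n^3$ is exact for all $3\le m\le n$. If only the
extreme characters of the two groups are admitted, then (Theorem \ref{th_ext})
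\begin{equation}\label{intro2}
 \max_{1\le k\le n}\ \min_{z\in\V}\ \|\bt-\sigma_z\|_m\sim\frac{1}{4\sqrt\pi}\,\frac{m(\log n)^2}{n^2}.
\end{equation}
Formula \eqref{intro1} is a finite de Finetti theorem in the spirit of Diaconis and Freedman
\cite{DFr}, with the unusual feature that the distance tends to zero even for $m=n$. It implies the
classification of the block characters of $\Sym_\infty$, which is not used in its proof.

By \eqref{intro2} with $m=n$, limit theorems for the measures defined by $\sigma_z$ carry over to
$\bt$, with no restriction on $k$. In particular, the limit shape is the curve of Vershik--Kerov
\cite{VK} and Logan--Shepp \cite{LS} whenever $k$ and $n-k$ are both much larger than $\sqrt n$. The
diagram is close to a Plancherel diagram in total variation exactly when $k=n/2+o(n)$. The longest
increasing subsequence has Tracy--Widom fluctuations as soon as $k\to\infty$ and
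$n-k\ge(1+\varepsilon)\sqrt n$.

Our method is to write $\bt$ as an average of the functions $\sigma_z$ against a complex measure,
and then to expand in $z$. The average comes from the classical link between Eulerian numbers and
$B$-splines, see \cite{Janson, WXX}, and it is estimated by the saddle point method. The dependence
on $z$ is handled by Le Cam's idea of local asymptotic normality \cite{LeCam}. At $z=0$ the Gaussian
variable which appears is the first one in Kerov's central limit theorem \cite{IO}. Total variation
distances between deformations of the Plancherel measure were studied earlier by Fulman
\cite{Fulman}, by means of card shuffling.

Section \ref{S_block} fixes the notation and collects some exact formulas. Sections \ref{S_sigma}
and \ref{S_tau} contain the estimates for $\sigma_z$ and for $\bt$. The two approximation theorems
are proved in Section \ref{S_main}. They are applied to limit shapes in Section \ref{S_shapes} and
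to increasing subsequences in Section \ref{S_lis}.

\section{The block characters and distances between them}\label{S_block}

Throughout, $2\le m\le n$ and $M=\binom m2$. The letter $C$ denotes a positive absolute constant
which may change from line to line, and $\xi$ is a standard Gaussian random variable.

The restriction to $\Sym_m$ of a central function $\chi$ has a unique expansion over the Young
diagrams with $m$ boxes,
$$
 \chi=\sum_{|\lambda|=m}P^m_\chi(\lambda)\frac{\chi^\lambda}{\dim\lambda},
 \qquad\text{and we set}\qquad
 \|\chi\|_m=\frac12\sum_{|\lambda|=m}|P^m_\chi(\lambda)|.
$$
If $\chi$ is a normalized character, $P^m_\chi$ is a probability measure. We have
$|\chi(g)|\le2\|\chi\|_m$ for $g\in\Sym_m$, and $\|\chi\|_m\le\|\chi\|_n$ by the branching rule.

The Foulkes characters of $\Sym_n$ are
\begin{equation}\label{def_tau}
 \tau^n_k(g)=\sum_{j=0}^{k-1}(-1)^j\binom{n+1}{j}(k-j)^{n-c(g)},\qquad 1\le k\le n,
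\end{equation}
and $\bt=\tau^n_k/\tau^n_k(e)$. We use the following facts from \cite[Sections 2--4]{GGK}. The
normalized block characters of $\Sym_n$ are the convex combinations of the $\bt$. The sum
$\sum_k\tau^n_k$ is the regular character. The measure $P^n_{\bt}$ is the law of the
Robinson--Schensted shape of a uniform permutation with $k-1$ descents. Multiplication by the sign
character transposes the diagrams and exchanges $\tau^n_k$ with $\tau^n_{n+1-k}$.

We define $\sigma_z(g)=z^{c(g)}$ for all complex $z$, with $0^0=1$, and write $\sigma_z^{(j)}$ for
the $j$th derivative in $z$. For $z\in\V$ this is a normalized character of $\Sym_\infty$. Let $\Mix$
be the set of mixtures of the $\sigma_z$, $z\in\V$, and put
$\dist_m(\chi,\Mix)=\min_{\psi\in\Mix}\|\chi-\psi\|_m$. The minimum exists because $\V$ is compact.

Let $\Pl(\lambda)=(\dim\lambda)^2/m!$ be the Plancherel measure, and let $\E$ be the corresponding
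expectation. The content of the box $x=(i,j)$ is $\ct(x)=j-i$. Put
$$
 D_z(\lambda)=\prod_{x\in\lambda}(1+z\,\ct(x)),\qquad
 T(\lambda)=\sum_{x\in\lambda}\ct(x),\qquad
 K(\lambda)=\sum_{x\in\lambda}\ct(x)^2-M.
$$

\begin{proposition}\label{p_density}
For every complex $z$ we have $P^m_{\sigma_z}=D_z\,\Pl$. Moreover, $\E D_z=1$ and
$\E|D_z|^2\le\exp(M|z|^2)$.
\end{proposition}
\begin{proof}
For $z=1/N$, $\sigma_z$ is the normalized character of $({\mathbb C}^N)^{\otimes m}$, and the first
claim follows from Schur--Weyl duality and the hook-content formula. Both sides are polynomials in
$z$, so it holds in general. Evaluating at $e$ gives $\E D_z=1$. By orthogonality of characters,
$\E|D_z|^2=\sum_{g\in\Sym_m}|z|^{2c(g)}=\prod_{j<m}(1+j|z|^2)$.
\end{proof}

\begin{proposition}\label{p_moments}
For $-1\le z\le1$ we have
$$
 \E[D_zT]=Mz,\qquad \E[D_z(T-Mz)^2]=M(1-z^2),
$$
$$
 \E[D_zK^2]\le C(m^3+m^4z^2+m^6z^4).
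$$
If $z,w\in\V$ and $\delta=\|\sigma_z-\sigma_w\|_m$, then
\begin{equation}\label{separation}
 (1-\delta)M(z-w)^2\le4\delta.
\end{equation}
\end{proposition}
\begin{proof}
By Jucys' theorem \cite{Jucys}, the sum of all transpositions and the sum of all $3$-cycles act in
the irreducible representation $\lambda$ as the scalars $T(\lambda)$ and $K(\lambda)$. So the
expectations can be computed by applying $\sigma_z$ to elements of the group algebra. A product of
two distinct transpositions has decrement $2$, whence $\E[D_zT^2]=M+M(M-1)z^2$. Next consider pairs
of $3$-cycles. There are $O(m^3)$ pairs with equal supports. There are $O(m^4)$ pairs whose supports
share exactly two points, and their products are even and different from $e$, so have decrement at
least $2$. The other $O(m^6)$ products have decrement $4$.

For \eqref{separation}, couple the two random diagrams so that they differ with probability
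$\delta$, and let $W$ be the difference of the two values of $T$. Then $W$ has mean $a=M(z-w)$ and
variance at most $4M$. Since $W\ne0$ with probability at most $\delta$, the Cauchy--Schwarz
inequality gives $a^2\le\delta(a^2+4M)$.
\end{proof}

\section{Characters $\sigma_z$ as functions of $z$}\label{S_sigma}

Let $G$ be the set of diagrams with $m$ boxes whose first row and first column have length at most
$3\sqrt m$. For $l=\lceil3\sqrt m\rceil$, a uniform permutation has on average
$\binom ml/l!\le(e/3)^{2l}$ increasing subsequences of length $l$. Hence
$\Pl(G^c)\le2e^{-\sqrt m/2}$. By Proposition \ref{p_density} and the Cauchy--Schwarz inequality,
\begin{equation}\label{bad}
 \E[\,|D_w|\,1_{G^c}]\le Ce^{-\sqrt m/5}\qquad\text{for complex } |w|\le3m^{-4/5}.
\end{equation}

\begin{proposition}\label{p_deriv}
Let $z$ be real with $|z|\le m^{-4/5}$. Then
$$
 \frac1{j!}\|\sigma_z^{(j)}\|_m\le\left(\frac{Cm}{\sqrt j}\right)^j,\qquad j\ge1.
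$$
In particular, if $m|w-z|\le1$, then
\begin{equation}\label{taylor}
 \|\sigma_w-\sigma_z-(w-z)\sigma_z'\|_m\le Cm^2|w-z|^2.
\end{equation}
\end{proposition}
\begin{proof}
We claim that for all complex $w$
\begin{equation}\label{L1}
 \E|D_w|\le C\exp(18m^2|w-z|^2).
\end{equation}
If $|w|>3m^{-4/5}$, then $|w|\le2|w-z|$, and \eqref{L1} follows from Proposition \ref{p_density}.
Let $w=a+ib$ with $|w|\le3m^{-4/5}$. For bounded $m$ the function $D_w$ is bounded, so we may assume
that $m$ is large. On $G$ we then have $|a\,\ct(x)|\le1/2$, so that
$|1+w\,\ct(x)|^2\le(1+a\,\ct(x))^2(1+4b^2\ct(x)^2)$. Since $\sum\ct(x)^2\le9m^2$ on $G$, this gives
$|D_w|\le D_a\exp(18m^2b^2)$ there. Now $\E[D_a1_G]=1-\E[D_a1_{G^c}]\le C$ by \eqref{bad}, and
$|b|\le|w-z|$. Together with \eqref{bad} for $w$, this proves \eqref{L1}.

The bound on the derivatives follows from \eqref{L1} and Cauchy's formula on the circle
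$|w-z|=\sqrt j/m$. Summing the Taylor series gives \eqref{taylor}.
\end{proof}

\begin{proposition}\label{p_lan}
Let $m\to\infty$. Uniformly in real $z$ with $|z|\le m^{-4/5}$,
$$
 \|\sigma_z'\|_m\sim\frac{m}{2\sqrt\pi},\qquad \|\sigma_z''\|_m\sim\frac{m^2}{\sqrt{2\pi e}}.
$$
Furthermore, if real numbers $\theta_m$ converge to $\theta$, then under the Plancherel measure the
pair $(T/\sqrt M,\,D_{\theta_m/\sqrt M})$ converges in distribution to
$(\xi,\,e^{\theta\xi-\theta^2/2})$.
\end{proposition}
\begin{proof}
Fix a sequence $z=z_m$. For large $m$ the measure $Q=1_GD_z\Pl$ is nonnegative, and its mass tends
to $1$ by \eqref{bad}. On $G$ define
$$
 y_x=\frac{\ct(x)}{1+z\,\ct(x)},\qquad L=\frac1{\sqrt M}\sum_{x\in\lambda}y_x,\qquad
 R=\frac1M\sum_{x\in\lambda}y_x^2.
$$
Then $|y_x|\le6\sqrt m$, $0\le R\le C$ and $R=(1+O(m^{-3/10}))(1+K/M)$. Since $|K|\le m^3$,
Proposition \ref{p_moments} and \eqref{bad} give $\int K^2dQ=O(m^3)=o(M^2)$. Thus $R\to1$ in $L^2(Q)$.

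Uniformly for real $\theta$ in a bounded set, we have on $G$
\begin{equation}\label{ratio}
 \frac{D_{z+\theta/\sqrt M}}{D_z}=\prod_{x\in\lambda}\Bigl(1+\frac{\theta y_x}{\sqrt M}\Bigr)
 =\exp\Bigl(\theta L-\frac{\theta^2R}2+O(m^{-1/2})\Bigr).
\end{equation}
The $Q$-integral of the left-hand side tends to $1$, again by \eqref{bad}. As $R$ is bounded,
$\int e^{\theta L}dQ$ is bounded for each $\theta$. The Cauchy--Schwarz inequality now lets us
replace $R$ by $1$, so $\int e^{\theta L}dQ\to e^{\theta^2/2}$. Therefore $L$ converges under $Q$ to
$\xi$, with all moments. For $z=0$ we have $L=T/\sqrt M$, and \eqref{ratio} gives the last assertion.

On $G$ we have $D_z'=\sqrt M\,LD_z$ and $D_z''=M(L^2-R)D_z$. The contribution of $G^c$ to
$\E|D_z'|$ and $\E|D_z''|$ tends to zero, by \eqref{bad} and Cauchy's formula on a circle of radius
$1/m$. It remains to note that $|\xi|$ has mean $\sqrt{2/\pi}$ and $|\xi^2-1|$ has mean
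$4/\sqrt{2\pi e}$.
\end{proof}

\section{Characters $\tau^n_k$ and $B$-splines}\label{S_tau}

For real $s$ let $Y$ be a random variable on $[0,1]$ with density proportional to $e^{-sx}$. Its mean
and variance are
$$
 \alpha(s)=\frac1s-\frac1{e^s-1},\qquad v(s)=-\alpha'(s)=\frac1{s^2}-\frac1{4\sinh^2(s/2)},
$$
extended to $s=0$ by continuity. The function $\alpha$ decreases from $1$ to $0$, and
$\alpha(-s)=1-\alpha(s)$. Define
\begin{equation}\label{def_h}
 h(s)=\frac1{v(s)}-s^2=\frac{s^4}{2\cosh s-2-s^2}=\Bigl(\frac1{12}+\frac{s^2}{360}+\cdots\Bigr)^{-1}.
\end{equation}
Then $0<h(s)\le h(0)=12$, and $h(s)\to0$ as $|s|\to\infty$. Using also the partial fraction
expansion $v(s)=-\sum_{j\ne0}(s+2\pi ij)^{-2}$, we get
\begin{equation}\label{v_bounds}
 \frac1{s^2+12}\le v(s)\le\frac1{12}.
\end{equation}

To a pair $(n,k)$ we attach three numbers:
\begin{itemize}
\item $s=s_{n,k}$, the solution of $\alpha(s)=k/(n+1)$;
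\item $z=z_{n,k}$, the value of $\bt$ at a transposition;
\item $\hat z=\hat z_{n,k}$, the point of $\V$ nearest to $z$ (in case of a tie, the one of smaller modulus).
\end{itemize}
All three change sign when $k$ is replaced by $n+1-k$, and multiplication by the sign character
preserves $\|\cdot\|_m$ and $\Mix$. So in this section we assume $k\le(n+1)/2$, that is, $s\ge0$. Then
\begin{equation}\label{s_k}
 \frac{n+1}k-s=\frac{s^2}{e^s-1-s}\in(0,2].
\end{equation}
We also assume that $n$ exceeds a suitable absolute constant. Call $k$ \emph{small} if
$k<n/(5\log n)$, and \emph{moderate} otherwise. For moderate $k$ we have $s\le6\log n$. Small $k$ are
handled by the argument of \cite[Section 5]{GGK}.

\begin{proposition}\label{p_small}
If $k$ is small, then $\|\bt-\sigma_{1/k}\|_n\le Cn^{-4}$ and $\hat z=1/k$.
\end{proposition}
\begin{proof}
By \eqref{def_tau}, $k^{-n}\tau^n_k=\sigma_{1/k}+\rho$, where
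$$
 2\|\rho\|_n\le\sum_{j=1}^{k-1}\binom{n+1}j\Bigl(1-\frac jk\Bigr)^n
 \le\sum_{j\ge1}\bigl((n+1)e^{-n/k}\bigr)^j\le Cn^{-4}.
$$
The first claim follows from $\bt-\sigma_{1/k}=(\rho-\rho(e)\sigma_{1/k})/(1+\rho(e))$. It implies
$|z-1/k|\le Cn^{-4}$, while the other points of $\V$ are at distance at least $n^{-2}$ from $1/k$.
\end{proof}

For the remaining $k$ we need an integral representation. Write $v=v(s)$, and let $\phi(u)$ be the
mean of $\exp(-iu(Y-\alpha(s))/\sqrt v)$.

\begin{proposition}\label{p_char}
For all real $u$ we have $|\phi(u)|^2\le(1+u^2)^{-1}$ and $|\phi(u)-e^{-u^2/2}|\le C|u|^3$.
\end{proposition}
\begin{proof}
By continuity we may assume $s>0$. Put $y=u/\sqrt v$, $q=4\sin^2(y/2)$ and
$b=1-s^2v=s^2/(4\sinh^2(s/2))$. Direct integration gives $|\phi(u)|^2=(s^2+bq)/(s^2+y^2)$, and
$$
 s^2+y^2-(s^2+bq)(1+vy^2)=b\,(y^2-q-vqy^2).
$$
So it suffices to check that $1/q-1/y^2\ge v$ when $q\neq0$. For $|y|<2\pi$, the Taylor series of
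$1/q-1/y^2$ in $y^2$ has positive coefficients and constant term $1/12$. For $|y|>2\pi$ the expression
is at least $1/4-1/(4\pi^2)>1/12$. Now use \eqref{v_bounds}.

The third moment of $Y$ is at most $\min(1,6/s^3)$. By \eqref{v_bounds}, the third absolute moment
of $(Y-\alpha(s))/\sqrt v$ is therefore bounded uniformly in $s$. The second claim follows from
Taylor's theorem.
\end{proof}

\begin{proposition}\label{p_repr}
Let $\nu$ be the complex measure on $\mathbb R$ of total mass $1$ proportional to
$\phi(u)^{n+1}du$, and put $\zeta=s+iu/\sqrt v$. Then for $g\in\Sym_n$
$$
 \bt(g)=\int_0^\infty\!\!\int_{\mathbb R}\Bigl(\frac\zeta x\Bigr)^{c(g)}\nu(du)\,\frac{x^ne^{-x}}{n!}\,dx.
$$
\end{proposition}
\begin{proof}
The sum of $n+1$ independent uniform variables on $[0,1]$ has the density
$$
 B(x)=\frac1{n!}\sum_{j}(-1)^j\binom{n+1}j(x-j)_+^n.
$$
Let $r=c(g)\le n-1$. Comparison with \eqref{def_tau} shows that $\tau^n_k(g)=(n-r)!\,B^{(r)}(k)$.
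Inverting the Laplace transform, we obtain the absolutely convergent integral
$$
 B^{(r)}(k)=\frac1{2\pi i}\int_{{\rm Re}\,\zeta=s}\zeta^re^{k\zeta}
 \Bigl(\frac{1-e^{-\zeta}}\zeta\Bigr)^{n+1}d\zeta.
$$
Since $k=(n+1)\alpha(s)$, the integrand is a constant multiple of $\zeta^r\phi(u)^{n+1}$. As
$B(k)>0$, the measure $\nu$ is well defined and $B^{(r)}(k)/B(k)=\int\zeta^rd\nu$. Finally,
$\int_0^\infty x^{n-r}e^{-x}dx=(n-r)!$.
\end{proof}

Write $\langle\,\cdot\,\rangle$ for the double integral of Proposition \ref{p_repr}, and put
$$
 \mu_j=\langle(\zeta/x-z)^j\rangle,\qquad 0\le j\le n-1.
$$
Then $\mu_0=1$, and $\mu_1=0$ by the definition of $z$. Expanding $(\zeta/x)^{c(g)}$ around $z$, we
obtain the exact identity
\begin{equation}\label{exact}
 \bt=\sigma_z+\sum_{j=2}^{m-1}\frac{\mu_j}{j!}\,\sigma_z^{(j)}\qquad\text{on }\Sym_m.
\end{equation}

\begin{proposition}\label{p_mu}
Uniformly in $k\le(n+1)/2$ and $2\le j\le n-1$,
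\begin{align}
 nz&=s+O\bigl((1+s)/n\bigr),\label{z_s}\\
 \mu_2&=-h(s)\,n^{-3}+O\bigl((1+s)^2n^{-7/2}\bigr),\label{mu2}\\
 |\mu_j|&\le\bigl(C(1+s)\sqrt j\,n^{-3/2}\bigr)^j.\label{muj}
\end{align}
\end{proposition}
\begin{proof}
For integers $p\ge2$ and $0\le j\le p-1$ we have
\begin{equation}\label{student}
 \int_{\mathbb R}\frac{|u|^j\,du}{(1+u^2)^{(p+1)/2}}
 =\int_{-\pi/2}^{\pi/2}|\sin t|^j(\cos t)^{p-1-j}dt\le\frac C{\sqrt p}\Bigl(\frac{Cj}p\Bigr)^{j/2}.
\end{equation}
Indeed, for $j\le(p-1)/2$ the second integrand is at most $|t|^je^{-(p-1)t^2/4}$, and for larger $j$
it is enough to bound it by $1$. Since $e^{-u^2}\le(1+u^2)^{-1}$, Proposition \ref{p_char} gives
$$
 |\phi(u)^{n+1}-e^{-(n+1)u^2/2}|\le Cn|u|^3(1+u^2)^{-n/2}.
$$
By \eqref{student}, for $j=0,1,2$ the integral $\int u^j\phi(u)^{n+1}du$ differs from its Gaussian
counterpart by $O(n^{-1-j/2})$. Consequently
\begin{equation}\label{nu_bound}
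 |\nu|(du)\le\frac{C\sqrt n\,du}{(1+u^2)^{(n+1)/2}},\qquad
 \int u\,d\nu=O(n^{-1}),\qquad \int u^2d\nu=\frac1n+O(n^{-3/2}).
\end{equation}
Put $b_r=\int\zeta^rd\nu$. As $v^{-1/2}\le C(1+s)$, we get
$$
 b_1=s+O\bigl((1+s)/n\bigr),\qquad b_2-b_1^2=-\frac1{nv}+O\bigl((1+s)^2n^{-3/2}\bigr).
$$
Now \eqref{z_s} and \eqref{mu2} follow from \eqref{def_h} and the identities
$$
 z=\frac{b_1}n,\qquad \mu_2=\frac{b_2}{n(n-1)}-\frac{b_1^2}{n^2}=\frac{b_2-b_1^2+b_1^2/n}{n(n-1)}.
$$

To prove \eqref{muj}, write
\begin{equation}\label{three}
 \frac\zeta x-z=\frac{iu}{x\sqrt v}+s\Bigl(\frac1x-\frac1n\Bigr)+\Bigl(\frac sn-z\Bigr).
\end{equation}
Let $X$ have the density $x^ne^{-x}/n!$. The mean of $X^{-j}$ is $(n-j)!/n!\le(n!)^{-j/n}\le(e/n)^j$.
The mean of $|1/X-1/n|^j$ is $n^{-j}(n-j)!/n!$ times the mean of $|X_j-n|^j$, where $X_j$ is a gamma
variable of shape $n+1-j$. For $t=\pm\frac12\sqrt{j/n}$ the mean of $e^{t(X_j-n)}$ is
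$e^{-tn}(1-t)^{j-n-1}\le e^j$, because $-\log(1-t)\le t+t^2$. The inequality
$|y|^j\le(j/|t|)^je^{|ty|}$ then shows that $|X_j-n|^j$ has mean at most $(C\sqrt{jn})^j$.

Combine these bounds with \eqref{student}, \eqref{nu_bound} and \eqref{z_s}. They show that the
$j$th power of the modulus of each term on the right of \eqref{three}, integrated against $|\nu|$
and the law of $X$, is at most $(C(1+s)\sqrt j\,n^{-3/2})^j$. This proves \eqref{muj}.
\end{proof}

\begin{theorem}\label{th_exp}
If $k$ is moderate, then $|z|\le7(\log n)/n$, and for all $2\le m\le n$
$$
 \Bigl\|\bt-\sigma_z+\frac{h(s)}{2n^3}\,\sigma_z''\Bigr\|_m\le C\,\frac{m^2(\log n)^3}{n^{7/2}}.
$$
\end{theorem}
\begin{proof}
The bound on $z$ follows from \eqref{z_s}. It implies $|z|\le m^{-4/5}$, so Proposition
\ref{p_deriv} applies. By \eqref{muj}, the $j$th term of \eqref{exact} has norm at most
$(Cm\,n^{-3/2}\log n)^j$. The terms with $j\ge3$ thus contribute at most $Cm^3n^{-9/2}(\log n)^3$.
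The term $j=2$ is given by \eqref{mu2}.
\end{proof}

\section{Approximation by block characters of $\Sym_\infty$}\label{S_main}

Let $\Delta(m,n)$ be the maximum of $\dist_m(\chi,\Mix)$ over the normalized block characters $\chi$
of $\Sym_n$. By convexity it is attained at one of the $\bt$.

\begin{theorem}\label{th_mix}
There is an absolute constant $C$ such that
$$
 \frac1C\,\frac{m^2}{n^3}\le\Delta(m,n)\le C\,\frac{m^2}{n^3}\qquad\text{for all } 3\le m\le n.
$$
As $m\to\infty$, uniformly in $n\ge m$ and $1\le k\le n$,
\begin{equation}\label{profile}
 \dist_m(\bt,\Mix)=\Bigl(\frac{h(s_{n,k})}{2\sqrt{2\pi e}}+o(1)\Bigr)\frac{m^2}{n^3}.
\end{equation}
In particular, $\Delta(m,n)\sim6m^2/(\sqrt{2\pi e}\,n^3)$.
\end{theorem}
\begin{proof}
We may assume $k\le(n+1)/2$.

\emph{Upper bounds.} We may also assume that $n$ is large. For small $k$ use Proposition
\ref{p_small}. For moderate $k$ let $z_-\le z\le z_+$ be the points of $\V$ adjacent to $z$, both
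equal to $z$ if $z\in\V$. Then $z_+-z_-\le2z^2$. Let $\psi$ be the mixture of $\sigma_{z_-}$ and
$\sigma_{z_+}$ whose mean parameter is $z$. The linear terms in \eqref{taylor} cancel, so
$\|\psi-\sigma_z\|_m\le Cm^2z^4$. By Theorem \ref{th_exp},
$$
 \|\bt-\psi\|_m\le\frac{h(s)}{2n^3}\|\sigma_z''\|_m+C\,\frac{m^2(\log n)^3}{n^{7/2}}.
$$
Propositions \ref{p_deriv} and \ref{p_lan} now give $\Delta(m,n)\le Cm^2/n^3$ and the upper bound in
\eqref{profile}.

\emph{The lower bound in \eqref{profile}.} It suffices to treat sequences along which $s$ converges
in $[0,\infty]$. If $s\to\infty$, then $h(s)\to0$ and there is nothing to prove. Otherwise $k$ is
eventually moderate and $\theta_m=z\sqrt M$ is bounded, so we may assume $\theta_m\to\theta_*$. We
construct a test function whose mean under $\sigma_w$, $w\in\V$, never exceeds its mean under
$\sigma_z$. Put
$$
 A=\{|T/\sqrt M-\theta_*|\le1\},\qquad \tilde A=\{T/\sqrt M\ge\theta_*\},
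$$
$$
 u_m(\theta)=\E[1_AD_{\theta/\sqrt M}],\qquad \tilde u_m(\theta)=\E[1_{\tilde A}D_{\theta/\sqrt M}].
$$
These polynomials are bounded by $e^{|\theta|^2/2}$ in the complex plane. By Proposition \ref{p_lan}
and the $L^2$ bound of Proposition \ref{p_density}, for real $\theta$
$$
 u_m(\theta)\to U(\theta):=\Prob\{|\xi+\theta-\theta_*|\le1\},\qquad
 \tilde u_m(\theta)\to\Prob\{\xi+\theta\ge\theta_*\}.
$$
By Vitali's theorem the convergence is locally uniform, together with all derivatives. The function
$U$ has its unique maximum at $\theta_*$, with $U(\theta_*)>1/2$ and
$U''(\theta_*)=-2/\sqrt{2\pi e}$. The second limit has a positive derivative. Therefore
$\varepsilon_m=-u_m'(\theta_m)/\tilde u_m'(\theta_m)$ tends to $0$. Set
$$
 f=1_A+\varepsilon_m1_{\tilde A},\qquad F_m(\theta)=\E[fD_{\theta/\sqrt M}].
$$
Then $F_m\to U$ with all derivatives, and $F_m'(\theta_m)=0$.

We claim that for large $m$
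\begin{equation}\label{maximum}
 F_m(w\sqrt M)\le F_m(\theta_m)\qquad\text{for all }w\in\V.
\end{equation}
Put $\theta=w\sqrt M$. In a fixed small neighbourhood of $\theta_*$ the function $F_m$ is concave, and
\eqref{maximum} follows from $F_m'(\theta_m)=0$. On the rest of the interval $|\theta-\theta_*|\le3$
it follows from uniform convergence. Let $|\theta-\theta_*|>3$. Under the probability measure
$P^m_{\sigma_w}$ the variable $T/\sqrt M$ has mean $\theta$ and variance at most $1$, by Proposition
\ref{p_moments}. Chebyshev's inequality gives $F_m(\theta)\le1/4+|\varepsilon_m|<F_m(\theta_m)$.

By \eqref{maximum}, $\sum fP^m_\psi\le F_m(\theta_m)$ for every $\psi\in\Mix$. On the other hand,
Theorem \ref{th_exp} yields
$$
 \sum fP^m_{\bt}-F_m(\theta_m)=-\frac{h(s)}{2n^3}MF_m''(\theta_m)+o\Bigl(\frac{m^2}{n^3}\Bigr)
 =\Bigl(\frac{h(s)}{2\sqrt{2\pi e}}+o(1)\Bigr)\frac{m^2}{n^3}.
$$
The values of $f$ lie in an interval of length $1+|\varepsilon_m|$, so
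$\sum f(P^m_{\bt}-P^m_\psi)\le(1+|\varepsilon_m|)\|\bt-\psi\|_m$. This proves \eqref{profile}. For
$k=\lfloor(n+1)/2\rfloor$ we have $s=O(1/n)$ and $h(s)\to12$, which gives the asymptotics of
$\Delta(m,n)$.

\emph{The lower bound for bounded $m\ge3$.} Let $g\in\Sym_3$ be a $3$-cycle. Then $\psi(g)\ge0$ for
all $\psi\in\Mix$. For $k=\lfloor(n+1)/2\rfloor$ and $n\to\infty$, \eqref{z_s} and \eqref{mu2} give
$\bt(g)=z^2+\mu_2=-(12+o(1))n^{-3}$. Hence $\Delta(m,n)\ge(6+o(1))n^{-3}$. Only finitely many pairs
$(m,n)$ remain. For these $\Delta(m,n)>0$, since $\sum_k\tau^n_k(g)=0$ and $\tau^n_1(g)=1$ force
$\tau^n_k(g)<0$ for some $k$.
\end{proof}

The classification theorem of \cite[Section 7]{GGK} is a limiting case.

\begin{corollary}
Every normalized block character $\chi$ of $\Sym_\infty$ is a unique mixture of the characters
$\sigma_z$, $z\in\V$.
\end{corollary}
\begin{proof}
For each $n$ there is a mixture which differs from $\chi$ by at most $C/n$ at every point of
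$\Sym_n$. A weak limit point of the mixing measures on the compact set $\V$ represents $\chi$. It is
unique because its moments are the values of $\chi$.
\end{proof}

We turn to approximation by a single extreme character. Here the main error comes from the gaps
in $\V$.

\begin{theorem}\label{th_ext}
For all $2\le m\le n$ and $1\le k\le n$,
\begin{equation}\label{ext_bound}
 \|\bt-\sigma_{\hat z_{n,k}}\|_m\le C\,\frac{m(\log n)^2}{n^2}.
\end{equation}
As $m\to\infty$, uniformly in $n\ge m$,
$$
 \max_{1\le k\le n}\ \min_{w\in\V}\ \|\bt-\sigma_w\|_m\sim\frac{m(\log n)^2}{4\sqrt\pi\,n^2}.
$$
\end{theorem}
\begin{proof}
Put $\eta=m(\log n)^2/n^2$. We may assume that $n$ is large and $k\le(n+1)/2$. For small $k$ the
distance in \eqref{ext_bound} is $o(\eta)$ by Proposition \ref{p_small}. Let $k$ be moderate, and put
$d=|z-\hat z|$, so that $md\le2mz^2\le C\eta$. For $m|w-z|\le1$, Theorem \ref{th_exp} and Proposition
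\ref{p_deriv} give
\begin{equation}\label{linear}
 \|\bt-\sigma_w\|_m=|w-z|\,\|\sigma_z'\|_m+O\bigl(m^2(w-z)^2+m^2/n^3\bigr).
\end{equation}
Note that $m^2/n^3=o(\eta)$. Taking $w=\hat z$ proves \eqref{ext_bound}.

Now let $m\to\infty$, and let $w\in\V$ minimize $\|\bt-\sigma_w\|_m$. Then
$\|\sigma_w-\sigma_{\hat z}\|_m\le C\eta\to0$, so $m|w-z|\to0$ by \eqref{separation}. Thus
\eqref{linear} applies to this $w$ as well as to $\hat z$. Since $|w-z|\ge d$, Proposition
\ref{p_lan} shows that, uniformly in moderate $k$,
$$
 \min_{w\in\V}\|\bt-\sigma_w\|_m=\frac{md}{2\sqrt\pi}+o(\eta).
$$
It remains to prove that the maximum of $d$ over moderate $k$ is asymptotic to $(\log n)^2/(2n^2)$.

For $z\ne0$ we have $d=(1+o(1))\,z^2\,\dist(1/z,\mathbb Z)$. For $s\ge1$, \eqref{z_s} and the equation
$\alpha(s)=k/(n+1)$ give
\begin{equation}\label{inverse}
 \frac1z=\frac{n+1}s+O\Bigl(\frac1s\Bigr)=k+\frac{n+1}{e^s-1}+O\Bigl(\frac1s\Bigr).
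\end{equation}
Fix $\varepsilon>0$. If $s\le(1+\varepsilon)\log n$, then
$n^2d\le(\frac12(1+\varepsilon)^2+o(1))(\log n)^2$ by \eqref{z_s}. If
$(1+\varepsilon)\log n<s\le6\log n$, then $\dist(1/z,\mathbb Z)\to0$ by \eqref{inverse}, and
$n^2d=o((\log n)^2)$. This gives the upper bound.

For the lower bound put $s_*=\log(2n+3)$ and $k=\lfloor(n+1)\alpha(s_*)\rfloor$. Then
$k\sim n/\log n$ is moderate. Since $\alpha'=-v$, \eqref{v_bounds} gives
$s=s_*+O((\log n)^2/n)$. Hence $(n+1)/(e^s-1)\to1/2$, so $\dist(1/z,\mathbb Z)\to1/2$ by
\eqref{inverse}, while $nz\sim\log n$.
\end{proof}

\section{Limit shapes}\label{S_shapes}

From now on $m=n$. Define
$$
 \kappa_{n,k}=\sqrt n\,\Bigl(\frac1k-\frac1{n+1-k}\Bigr).
$$

\begin{proposition}\label{p_kappa}
Uniformly in $1\le k\le n$ we have $\sqrt n\,\hat z_{n,k}=\kappa_{n,k}+O(n^{-1/2})$.
\end{proposition}
\begin{proof}
By symmetry assume $k\le(n+1)/2$. We must show that $n\hat z=n/k+O(1)$. For small $k$ this is
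Proposition \ref{p_small}. For moderate $k$ we have $n|\hat z-z|\le2nz^2=o(1)$, and we use
\eqref{z_s} and \eqref{s_k}.
\end{proof}

Let $f_\lambda$ be the piecewise linear profile of $\lambda$, drawn with the content as horizontal
coordinate, so that $f_\lambda(x)=|x|$ for large $|x|$. Biane \cite[Theorem 3]{Biane} proved that if
$\sqrt n/N\to\kappa\in[0,\infty)$, then under $P^n_{\sigma_{1/N}}$ the function
$f_\lambda(x\sqrt n)/\sqrt n$ converges uniformly, in probability, to an explicit curve
$\Omega_\kappa(x)$. The curve
$$
 \Omega_0(x)=\frac2\pi\Bigl(x\arcsin\frac x2+\sqrt{4-x^2}\Bigr),\qquad|x|\le2,
$$
continued by $|x|$, is also the limit shape for the Plancherel measure \cite{LS, VK}. Put
$\Omega_{-\kappa}(x)=\Omega_\kappa(-x)$.

\begin{theorem}\label{th_shape}
Let $n\to\infty$ and $\kappa_{n,k}\to\kappa\in\mathbb R$. Then for every $\varepsilon>0$
$$
 P^n_{\bt}\Bigl\{\lambda:\ \sup_x\bigl|f_\lambda(x\sqrt n)/\sqrt n-\Omega_\kappa(x)\bigr|>\varepsilon\Bigr\}\to0.
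$$
In particular, the limit shape is $\Omega_0$ whenever $\min(k,n-k)/\sqrt n\to\infty$.
\end{theorem}
\begin{proof}
By Theorem \ref{th_ext} we may replace $\bt$ by $\sigma_{\hat z}$, and $\sqrt n\,\hat z\to\kappa$ by
Proposition \ref{p_kappa}. Split the sequence according to the sign of $\hat z$ and apply the results
just quoted, transposing the diagram when $\hat z<0$.
\end{proof}

\noindent{\bf Remark.} The case $\kappa\ne0$ is the theorem of \cite[Section 5]{GGK}. The case
$\kappa=0$ completes the picture on the scale $\sqrt n$. Indeed, if $|\kappa_{n,k}|\to\infty$, the
diagram has $o(\sqrt n)$ rows or columns, and its rescaled profile tends to $|x|$.

\medskip

Total variation distinguishes diagrams which have the same limit shape.

\begin{corollary}
Let $k/n\to a\in[0,1]$. If $0<a<1$ and $\alpha(s)=a$, then the total variation distance between
$P^n_{\bt}$ and the Plancherel measure tends to $\Prob\{|\xi|\le|s|/\sqrt8\}$. If $a=0$ or $a=1$, it
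tends to $1$. Thus the distance tends to zero if and only if $k=n/2+o(n)$.
\end{corollary}
\begin{proof}
Again replace $\bt$ by $\sigma_{\hat z}$. If $0<a<1$, then $\hat z\sqrt M\to\theta=s/\sqrt2$ by
\eqref{z_s}. By Propositions \ref{p_density} and \ref{p_lan}, $\frac12\E|D_{\hat z}-1|$ tends to half
the mean of $|e^{\theta\xi-\theta^2/2}-1|$, which is $\Prob\{|\xi|\le|\theta|/2\}$. If $a\in\{0,1\}$,
then $M\hat z^2\to\infty$ by Proposition \ref{p_kappa}, and we use \eqref{separation} with $w=0$.
\end{proof}

\section{Connection to longest increasing subsequences}\label{S_lis}

Let $F$ be the GUE Tracy--Widom distribution function. For $\kappa>-1$ put
$$
 \Lambda_{n,\kappa}(\lambda)=\frac{\lambda_1-(2+\kappa)\sqrt n}{(1+\kappa)^{2/3}\,n^{1/6}}.
$$
We use the following known result.
\begin{equation}\label{TW}
 \text{If $n\to\infty$, $w\in\V$, $w\ge0$ and $w\to0$, then }\
 P^n_{\sigma_w}\{\Lambda_{n,w\sqrt n}\le x\}\to F(x).
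\end{equation}
For $w=0$ this is the theorem of Baik, Deift and Johansson \cite{BDJ}. For $w=1/N$ it follows from
Johansson \cite[Theorem 1.7]{Joh} when $N\ge n^{1/4}$, and from Breton and Houdr\'e \cite{BH} when
$N\le n^{1/4}$. We also need negative $w$. This case concerns strictly monotone subsequences of
random words. It may well be known, but we include a reduction to \eqref{TW}.

\begin{proposition}\label{p_strict}
Fix $\varepsilon>0$. The conclusion of \eqref{TW} also holds for $w=-1/N$, provided that
$\sqrt n/N\le1-\varepsilon$.
\end{proposition}
\begin{proof}
We must study the first column $\lambda_1'$ under $P^n_{\sigma_{1/N}}$. This is the length of a longest
strictly decreasing subsequence in a uniform word of length $n$ on $N$ letters. Write
$(a)_\lambda=\prod_{x\in\lambda}(a+\ct(x))$. If the length of the word is Poisson with mean $Nt$, its
shape has the law
$$
 \Pi_{N,t}(\lambda)=e^{-Nt}(N)_\lambda\,t^{|\lambda|}\Bigl(\frac{\dim\lambda}{|\lambda|!}\Bigr)^2.
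$$
The confluent hypergeometric function of an $l\times l$ Hermitian matrix $H$ is
$$
 {}_1F_1(a;b;H)=\sum_{\lambda_1'\le l}\frac{(a)_\lambda}{(b)_\lambda}\,\frac{\dim\lambda}{|\lambda|!}\,s_\lambda(H),
 \qquad b>l-1,
$$
where $s_\lambda$ is the Schur function. It satisfies Kummer's relation
${}_1F_1(a;b;H)=e^{{\rm tr}H}{}_1F_1(b-a;b;-H)$, see \cite[Section 13.1]{Forrester} or \cite{Mac}. Take
$a=N>l=b$ and $H=tI$. Since $s_\lambda(I)=(l)_\lambda\dim\lambda/|\lambda|!$ and
$(-1)^{|\lambda|}(l-N)_\lambda=(N-l)_{\lambda'}$, the relation becomes
\begin{equation}\label{kummer}
 \Pi_{N,t}\{\lambda_1'\le l\}=\Pi_{N-l,t}\{\lambda_1\le l\}.
\end{equation}

Fix $x$ and put $\beta=\sqrt n/N$, $t=n/N$, $\rho=(1-\beta)^{2/3}n^{1/6}$ and
$l=\lfloor(2-\beta)\sqrt n+x\rho\rfloor$. The right-hand side of \eqref{kummer} refers to an alphabet
of size $N'=N-l=(1-\beta)^2N-x\rho+O(1)$ and to the mean length $n'=tN'\sim(1-\beta)^2n$. Expanding the
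square root, we find
$$
 l-\frac{n'}{N'}-2\sqrt{n'}=\frac{x\rho}{1-\beta}+o(\rho),\qquad
 \Bigl(1+\frac{\sqrt{n'}}{N'}\Bigr)^{2/3}(n')^{1/6}\sim\frac\rho{1-\beta}.
$$
Both $N$ and $N'$ are at least a constant multiple of $\sqrt n$. So changing the length of either word
by $O(n^{3/5})$ moves its centering by only $O(n^{1/10})=o(\rho)$. Hence \eqref{TW} applies to the
Poisson length, and both sides of \eqref{kummer} tend to $F(x)$. For the same reason
$\Pi_{N,t_\pm}\{\lambda_1'\le l\}\to F(x)$, where $Nt_\pm=n\pm n^{3/5}$. Since $\lambda_1'$ does not
decrease when letters are appended to the word, $P^n_{\sigma_{1/N}}\{\lambda_1'\le l\}$ lies between
these two probabilities, up to $o(1)$.
\end{proof}

\begin{theorem}
Fix $\varepsilon>0$. Let $n,k\to\infty$ with $n-k\ge(1+\varepsilon)\sqrt n$, and let $\mathcal L$ be the
length of a longest increasing subsequence of a uniform permutation in $\Sym_n$ with $k-1$ descents.
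Then for every real $x$
$$
 \Prob\Bigl\{\mathcal L\le2\sqrt n+\frac nk-\frac n{n+1-k}+x\,(1+\kappa_{n,k})^{2/3}n^{1/6}\Bigr\}\to F(x).
$$
\end{theorem}
\begin{proof}
The variable $\mathcal L$ is distributed as $\lambda_1$ under $P^n_{\bt}$, and Theorem \ref{th_ext}
lets us pass to $P^n_{\sigma_{\hat z}}$. The hypotheses give $\kappa_{n,k}\ge-1/(1+\varepsilon)$ and
$\kappa_{n,k}=o(\sqrt n)$. By Proposition \ref{p_kappa}, $\hat z\to0$, and replacing $\kappa_{n,k}$ by
$\sqrt n\,\hat z$ changes the centering by $O(1)$ and the scale by a factor $1+o(1)$. Apply \eqref{TW}
to the terms with $\hat z\ge0$, and Proposition \ref{p_strict} to those with $\hat z<0$.
\end{proof}

\end{document}
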